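# The iterated-logarithm price of covariate shift in selective conformal inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selective conformal methods apply the Benjamini–Hochberg (BH) procedure to conformal p-values. For exchangeable data this controls the false coverage rate (FCR), and in particular the false discovery rate (FDR). Under covariate shift one uses weighted p-values, and BH was recently shown to exceed its level by a modest factor. We determine the worst case. With $m$ test units and level $q$ it is $(1+o(1))\min\{1,\,q\log\log m\}$, so no constant-factor guarantee exists. The FDR can even tend to one, at every level, for a fixed pair of distributions with likelihood ratio at most $1+\varepsilon$. We then show that no procedure avoids this price. We compute the limiting minimax power over all procedures with finite-sample FCR control. The effective calibration size needed for full power grows like $\log\log m$, with an explicit sharp constant.

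## 1. Problem and results

### Setting

We use the informative selection framework of Gazin et al. [6] and Li, Zhao, Guo and Sun [10], and allow covariate shift. A *model* consists of:

- an unknown law $P$ of $Z=(X,Y)$;
- a known weight $w(x)>0$ with $\mathbb E_Pw=1$, which defines the test law $dQ=w\,dP$;
- a known informative prediction set $C(x)$ and a known trust score $T(x)>0$.

The calibration points $Z_1,\dots,Z_n$ are i.i.d. from $P$. Independently, the test points $Z_{n+1},\dots,Z_{n+m}$ are i.i.d. from $Q$, and only their covariates are observed. Write $w_i=w(X_i)$, $T_i=T(X_i)$, $\delta_i=\mathbf 1\{Y_i\notin C(X_i)\}$ and $S=\sum_{i\le n}w_i$.

A *rule*, possibly randomized, selects $\mathcal S\subseteq[m]$ and reports $C(X_{n+j})$ for $j\in\mathcal S$. Its error rate is
$$\mathrm{FCR}=\mathbb E\,\frac{\sum_{j\in\mathcal S}\delta_{n+j}}{1\vee|\mathcal S|}.$$
When $C$ is a fixed set of interesting outcomes, this is the FDR of conformal selection [7].

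The weighted conformal p-values [8, 15] are
$$p_j=\frac{\sum_{i\le n}w_i\delta_i\mathbf 1\{T_i>T_{n+j}\}+U_j\big(w_{n+j}+\sum_{i\le n}w_i\delta_i\mathbf 1\{T_i=T_{n+j}\}\big)}{S+w_{n+j}}.\tag{1}$$
The $U_j$ are independent uniforms on $(0,1)$, or are all equal to 1. Our results cover both choices. The rule $\mathrm{BH}_q$ [3] finds the largest $R$ such that at least $R$ of the $p_j$ are at most $qR/m$, and selects those units. For $w\equiv1$ this is the SCIP procedure of [10].

### What was known

For $w\equiv 1$, $\mathrm{BH}_q$ has $\mathrm{FCR}\le q$ [7, 10]; see also [2, 6]. Optimal choices of the reported sets are studied in [16]. In the closely related problem of semi-supervised testing, Mary and Roquain [12] showed that $n\gtrsim m/(qk)$ calibration points suffice to find $k$ detectable signals.

For general $w$, Jin and Candès [8] showed that the p-values need not be positively dependent. They proved asymptotic FDR control for bounded weights, under a technical condition when $m\to\infty$. They also built a different, valid procedure, weighted conformalized selection. They left the finite-sample behaviour of BH open.

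Lim [11] recently showed that BH can fail, with a certified example in which $\mathrm{FDR}=1.136\,q$. His numerical optimization never exceeded $1.52\,q$. He also proved an upper bound in terms of $x=m\sup w/(nq)$. The relative excess is $O(\sqrt x)$ for small $x$, and the bound grows linearly for large $x$. For unrestricted weights, the best upper bound I know of is the Benjamini–Yekutieli bound [4], about $q\log m$. It was thus unknown whether BH is always within a constant factor of its level.

### The worst case of BH

Fix $0\le a\le\frac12$ and $2\le b\le\infty$. Let $\mathcal M(a,b)$ be the class of models with $a\le w\le b$. Put
$$\rho=\min\Big\{m,\ \frac ba,\ \frac{bm}{nq}\Big\},\qquad \Lambda=\log\log\max\{\rho,e^e\}.$$
Our lower bounds assume
$$nq\ge\max\{\log\rho,\ a\rho\}.\tag{2}$$
For unrestricted weights ($a=0$, $b=\infty$) and $m\ge16$, we have $\Lambda=\log\log m$, and (2) reads $nq\ge\log m$.

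**Theorem 1.** Let $q\in(0,1)$.

(a) For all $n,m$ and every model in $\mathcal M(a,b)$,
$$\mathrm{FCR}(\mathrm{BH}_q)\le q\big(\Lambda+\tfrac32\log\Lambda+15\big).$$

(b) There is an absolute constant $\Lambda_0$ such that, if $\Lambda\ge\Lambda_0$ and (2) holds, some model in $\mathcal M(a,b)$ has
$$\mathrm{FCR}(\mathrm{BH}_q)\ge\Big(1-\frac5\Lambda\Big)\min\big\{1,\ q(\Lambda-3\log\Lambda-4)\big\}.$$
In that model the same bound holds for every rule that selects something whenever $\mathrm{BH}_q$ does.

Hence, as $\Lambda\to\infty$, uniformly in all parameters satisfying (2),
$$\sup_{\mathcal M(a,b)}\mathrm{FCR}(\mathrm{BH}_q)=(1+o(1))\min\{1,q\Lambda\}.$$

Part (a) also covers conformal selection with any monotone score and the weighted version of InfoSP [6]; see Section 3. All our lower bounds use $Y\in\{0,1\}$ and $C\equiv\{1\}$, so they are statements about the ordinary FDR.

For example, take unrestricted weights, fixed $q$ and $\varepsilon$, $n\ge(\log m)^2$, and $m$ large. BH at level $(1-\varepsilon)q/\log\log m$ controls the FCR at $q$. No rule that controls the FCR at $q$ can always contain the BH selection at level $(1+\varepsilon)q/\log\log m$.

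The failure needs neither large weights nor distributions that change with $n$.

**Theorem 2.** Let $\varepsilon\in(0,1)$ and let $m=m_n$ satisfy $\limsup m_n/n=\infty$. There is one fixed model with $w\le1+\varepsilon$ such that
$$\limsup_{n\to\infty}\mathrm{FCR}(\mathrm{BH}_q)=1\qquad\text{for every }q\in(0,1).$$

So the technical condition in the asymptotic theorem of [8] cannot be dropped. The growth condition in Theorem 2 is necessary. If $w$ is bounded and $m_n=O(n)$, Theorem 1(a) shows that the FCR tends to 0 with $q$, uniformly in $n$.

### The limit for all valid rules

Call a rule *valid* if its FCR is at most $q$ in every model of $\mathcal M(a,b)$. A *top set* is a set $A=\{x:T(x)\ge\tau\}$. Define
$$n_{\rm eff}(A)=\frac{nQ(A)}{\sup_Aw},\qquad \mathrm{recall}(A)=\frac{\mathbb E\,\#\{j\in\mathcal S:X_{n+j}\in A\}}{mQ(A)}.$$
Here $n_{\rm eff}(A)$ is the expected number of draws from $Q(\cdot\mid A)$ that rejection sampling extracts from the calibration data. Without shift it is the expected number of calibration points in $A$.

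Fix $0<\beta<q<1$ and $c>0$. Call a top set *good* if
$$Q(\delta=1\mid A)\le\beta,\qquad mQ(A)\ge1,\qquad n_{\rm eff}(A)\ge c\Lambda .$$
An oracle could safely report all test units in a good set. The minimax power is
$$\Pi(c)=\sup_{\text{valid rules}}\ \inf_{\text{models in }\mathcal M(a,b),\ \text{good }A}\ \mathrm{recall}(A).$$
Let $\mathrm{kl}(\beta,\theta)=\beta\log\frac\beta\theta+(1-\beta)\log\frac{1-\beta}{1-\theta}$.

**Theorem 3.** Let $\theta_c\in(\beta,1)$ solve $\mathrm{kl}(\beta,\theta_c)=1/c$. Along any sequence of $(n,m,a,b)$ satisfying (2) with $\Lambda\to\infty$,
$$\Pi(c)\to\min\{1,\ q/\theta_c\}.$$
In particular, full power is attainable if and only if $c\ge1/\mathrm{kl}(\beta,q)$. Above this threshold an explicit deterministic rule attains it.

Without shift, recall tends to one as soon as $n_{\rm eff}\to\infty$, however slowly and whatever $m$ is (Section 5). Under shift, the sharp requirement is $n_{\rm eff}\sim\Lambda/\mathrm{kl}(\beta,q)$.

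Finally, for bounded weights there is a simple repair of BH that works for all $m$. It gives up the very smallest p-values.

**Proposition 4.** Suppose $w\le b<\infty$ and $\kappa>0$. For all $n$ and $m$, BH at level $q$ applied to
$$p_j^{(\kappa)}=\Big(\kappa b+\sum_{i\le n}w_i\delta_i\mathbf 1\{T_i\ge T_{n+j}\}\Big)\Big/S$$
has $\mathrm{FCR}\le q(1+e/\kappa)$.

## 2. A moment inequality

Let $V$ be any real score function of $z$. For a finite collection $D$ of points, let $W_D^>(z)$ be the total weight of the points of $D$ with score greater than $V(z)$. Let $W_D^=(z)$ be the total weight of those with score equal to $V(z)$. For $s>0$ and $D_n=(Z_1,\dots,Z_n)$, define
$$h_s(z;D)=\frac{w(z)}s\min\Big\{1,\frac{(s-W_D^>(z))_+}{w(z)+W_D^=(z)}\Big\},\qquad H_n(s)=n\int h_s(z;D_n)\,dP(z).$$
Three facts follow directly from the definition.

- **(H1)** We have $0\le h_s\le1$, and adding points to $D$ cannot increase $h_s$. Hence $H_n(s)\le1+H_{n-1}(s)$.
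- **(H2)** The function $s\mapsto sH_n(s)$ is nondecreasing.
- **(H3)** If $w\ge a>0$, then $H_n(s)=H_n(a)$ for $s\le a$. Indeed, for such $s$ we have $h_s=\mathbf 1\{W^>_D=0\}\,w/(w+W^=_D)$.

The next lemma says that $H_n(s)$ has at most the moments of a standard exponential variable, whatever the weights are. It is an analogue, for fixed sample size and with ties, of the energy inequality for compensators (see [5]).

**Lemma 5.** For all integers $n\ge0$ and $k\ge1$ and all $s>0$, we have $\mathbb EH_n(s)^k\le k!$. If $w\le b<\infty$ and $(k-1)b\le s$, then also $\mathbb EH_n(s)^k\le4^k$.

*Proof.* Write the $k$-th power of the integral using $k$ further independent draws from $P$. Let $B$ be the pooled collection of $n+k$ indexed points. By exchangeability,
$$\mathbb EH_n(s)^k=\frac{n^k}{\binom{n+k}k}\,\mathbb E\,\Sigma(B)\le k!\,\mathbb E\,\Sigma(B),\qquad \Sigma(B)=\sum_{J\subseteq B,\ |J|=k}\ \prod_{j\in J}h_s(j;B\setminus J).$$
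We bound $\Sigma(B)$ for each fixed $B$.

*First bound: $\Sigma(B)\le1$.* Delete points of $B$ at random, one at a time. When $B'$ remains, delete $j\in B'$ with probability $h_s(j;B'\setminus\{j\})$, and stop with the leftover probability.

These probabilities sum to at most 1. A tie class of $B'$ with weight $G$, and with weight $G'$ strictly above it, receives total probability $[\min(G'+G,s)-\min(G',s)]/s$, and these terms telescope.

Let $\Omega_J$ be the event that the first $k$ deletions are the points of $J$, in an order along which $V$ is nonincreasing. These events are disjoint, so it suffices to show
$$\mathbb P(\Omega_J)\ge\prod_{j\in J}h_s(j;B\setminus J).\tag{3}$$

Both sides of (3) factor over the tie classes $I$ of $J$. Fix one class, of size $d$. At its common score, let $u=(s-W^>_{B\setminus J})_+$ and $g=W^=_{B\setminus J}$. For nonempty $I'\subseteq I$ put
$$f(I')=\max\Big\{u,\ g+\sum_{i\in I'}w_i\Big\},\qquad f_j=f(\{j\}).$$
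Then $h_s(j;B\setminus J)=w_ju/(sf_j)$ for $j\in I$.

When the turn of $I$ comes, all points of $J$ with a higher score are gone. So if $I'$ is the part of $I$ that remains, $j\in I'$ is deleted with probability $w_ju/(sf(I'))$. Since $f(I')\le\sum_{j\in I'}f_j$, the factor of $I$ in $\mathbb P(\Omega_J)$ is at least
$$\prod_{j\in I}\frac{w_ju}{sf_j}\ \cdot\sum_{\text{orderings }(j_1,\dots,j_d)\text{ of }I}\ \prod_{l=1}^d\frac{f_{j_l}}{f_{j_l}+\dots+f_{j_d}}.$$
The sum equals 1. It is the total probability for sampling without replacement with probabilities proportional to $f_j$. This proves (3).

*Second bound.* Suppose $(k-1)b\le s$. Let $G_j$ be the weight of the tie class of $j$ in $B$, including $j$. The other points of $J$ have total weight at most $s$, so
$$h_s(j;B\setminus J)\le\bar h_j:=\frac{w_j\,\mathbf 1\{W_B^>(j)<2s\}}{\max\{s,\ G_j-s\}}.$$
Among the tie classes with $W_B^><2s$, all but the lowest have combined weight below $2s$. They contribute at most 2 to $\sum_j\bar h_j$. The lowest class, of weight $G$, contributes $G/\max\{s,G-s\}\le2$. Hence $k!\,\Sigma(B)\le(\sum_j\bar h_j)^k\le4^k$. ∎

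Let $\xi\ge11$ be an integer, so that $\xi>4e$. Markov's inequality, with $k=\xi$ and with $k=\lceil s/b\rceil$, gives
$$\mathbb P(H_n(s)>\xi)\le\frac{\xi!}{\xi^\xi}\le e\sqrt\xi\,e^{-\xi},\qquad \mathbb P(H_n(s)>\xi)\le e^{-s/b}.\tag{4}$$
The second inequality is trivial if $b=\infty$.

## 3. Proof of Theorem 1(a)

Define the oracle p-values
$$p_j^*=\frac{W^>_{D_n}(Z_{n+j})+U_j\big(w_{n+j}+W^=_{D_n}(Z_{n+j})\big)}{S+w_{n+j}}.$$
We use only two properties of the procedure.

1. Given $D_n$, the pairs $(p_j,p_j^*)$ are independent across $j$.
2. If unit $j$ is selected and is an error, then $p_j^*\le qR/m$.

For (1), take $V=T\delta$, so that $p_j=p_j^*$ whenever $\delta_{n+j}=1$. The properties also hold for the monotone scores of [8], where $p_j\ge p_j^*$ for every null. They hold too for weighted InfoSP, which reports conformal sets at miscoverage level $qR/m$.

**Step 1: conditioning on the calibration data.** This reduction also appears in [11]. Let $F(t)=\mathbb P(p_j^*\le t\mid D_n)$. Let $R_j$ be the number of BH selections after $p_j$ is replaced by 0. If $j$ is selected, then $R=R_j$. Given $D_n$, $R_j$ is independent of $p_j^*$. Therefore
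$$\mathrm{FCR}\le\sum_{j=1}^m\mathbb E\frac{F(qR_j/m)}{R_j}\le q\,\mathbb E\sup_{q/m\le t\le q}\frac{F(t)}t.\tag{5}$$

The event $p^*_j\le t$ says that $U_j(w+W^=)\le tS-W^>+tw$. Its probability over a uniform $U_j$ is at most
$$t+\min\{1,\ (tS-W^>)_+/(w+W^=)\}.$$
Taking $U_j=1$ only lowers this probability. Integrating against $dQ=w\,dP$ gives
$$F(t)/t\le1+(S/n)H_n(tS).\tag{6}$$

**Step 2: removing the normalization.** Let $\mathbb P^*$ have density $w_n$ with respect to $\mathbb P$. Under $\mathbb P^*$, the points $Z_1,\dots,Z_{n-1}$ are still i.i.d. from $P$ and independent of $Z_n$. For every nonnegative symmetric function $G$ of $D_n$, we have $\mathbb E[(S/n)G]=\mathbb E^*G$. So (5), (6) and (H1) give
$$\mathrm{FCR}\le q(2+\mathbb E^*\Psi),\qquad \Psi=\sup_{qS/m\le s\le qS}H_{n-1}(s).\tag{7}$$

Fix an integer $\xi\ge11$ and put $y=n+w_n$. By Markov's inequality,
$$\mathbb P^*(S>e^\xi y)\le\mathbb P^*(S-w_n>e^\xi n)\le e^{-\xi}.$$
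Since $y\le n+S$, the event $S<e^{-\xi}y$ implies $S/n<2e^{-\xi}$. The latter event has $\mathbb P^*$-probability $\mathbb E[(S/n)\mathbf 1\{S/n<2e^{-\xi}\}]\le2e^{-\xi}$. Thus, with $\mathbb P^*$-probability at least $1-3e^{-\xi}$,
$$[qS/m,\ qS]\subseteq[e^{-\xi}qy/m,\ e^\xi qy].\tag{8}$$

**Step 3: counting scales.** Condition on $Z_n$. This fixes $y$ and does not affect the law of $H_{n-1}$. Put
$$l=\max\{a,\ e^{-\xi}qy/m\},\qquad s_i=l(1+1/\xi)^i,\qquad 1\le i\le\lceil(\xi+1)(\log m+2\xi)\rceil.$$
Since $\log(1+1/\xi)\ge1/(\xi+1)$, the last grid point is at least $e^\xi qy$. By (H2) and (H3), if (8) holds and $\Psi>\xi+1$, then $H_{n-1}(s_i)>\xi$ for some $i$.

We have $\xi b/l\le e^{2\xi}\min\{b/a,\ bm/(nq)\}$ and $\log\rho\le e^\Lambda$. So at most $1+(\xi+1)(e^\Lambda+2\xi)$ grid points satisfy $s_i\le\xi b$. For these we use the first bound in (4).

The remaining grid points have $s_i/b$ at least $\xi,\xi+1,\xi+2,\dots$ in turn. By the second bound in (4), they contribute at most $2e^{-\xi}$ in total. Hence
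$$\mathbb P^*(\Psi>\xi+1)\le5e^{-\xi}+\big[1+(\xi+1)(e^\Lambda+2\xi)\big]e\sqrt\xi\,e^{-\xi}\le\big(3\xi^{3/2}e^\Lambda+7\xi^{5/2}\big)e^{-\xi}.$$

Let $\xi_0=\lceil\Lambda+\frac32\log\Lambda+10\rceil$, so that $11\le\xi_0\le12\Lambda$. The last bound at least halves when $\xi$ increases by one. Its sum over $\xi\ge\xi_0$ is therefore at most
$$2\big(3\cdot12^{3/2}e^{-10}+7\cdot11^{5/2}e^{-11}\big)<1.$$
So $\mathbb E^*\Psi\le\xi_0+2$, and (7) gives $\mathrm{FCR}\le q(\xi_0+4)\le q(\Lambda+\frac32\log\Lambda+15)$. ∎

## 4. Lower bounds for BH

As in [11], we use covariate cells that contain few calibration points. The new ingredient is a long ladder of cells whose weights grow geometrically down the trust ranking. Each cell outweighs all cells above it, so each gives BH a fresh chance to make a mistake.

Throughout, $Y\in\{0,1\}$ and $C\equiv\{1\}$. Suppose $\delta$ is Bernoulli$(\theta)$ and independent of $X$. Then the test errors are independent of everything observed, so **every** rule satisfies
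$$\mathrm{FCR}=\theta\,\mathbb P(\mathcal S\ne\emptyset).\tag{9}$$

**Lemma 6.** Let $N_1,\dots,N_K$ count $n$ i.i.d. draws in disjoint cells, each of probability $L/n$, where $L\ge1$ and $n\ge2L^2$. Then
$$\mathbb P(\text{no }N_k\text{ is }0)\le2e^L/K,\qquad \mathbb P(\max_kN_k>4L)\le Ke^{-2L}.$$

*Proof.* Each cell is empty with probability $(1-L/n)^n\ge e^{-L}(1-L^2/n)\ge e^{-L}/2$. These events are pairwise negatively correlated, since $1-2L/n\le(1-L/n)^2$. So the number of empty cells has variance at most its mean, and Chebyshev's inequality gives the first claim. The second follows from $\mathbb Ee^{N_k}\le e^{(e-1)L}$ and a union bound. ∎

### The ladder

Assume (2). Let $0<\mu\le c_0\Lambda/q$ for a constant $c_0$, and let $\Lambda$ be large in terms of $c_0$. Put
$$K=\lceil e^\Lambda/\Lambda^2\rceil,\qquad r=\Lambda^3,\qquad \omega_k=r^k\max\{a,\ nq/m\}\quad(1\le k\le K).$$
Let $X\in\{0,1,\dots,K\}$, with $T(1)>\dots>T(K)>T(0)>0$. For $k\ge1$ set
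$$P(X=k)=\mu/n,\qquad w(k)=\omega_k,\qquad\text{so that}\qquad Q_k:=Q(X=k)=\mu\omega_k/n.$$
Cell 0 takes the remaining mass, and $w(0)$ is chosen so that $\mathbb E_Pw=1$.

We check that the weights lie in $[a,b]$. By (2) and the definition of $\rho$,
$$\rho\max\{a,\ nq/m\}\le\min\{b,\ nq\}.$$
Also $r^K\le\sqrt\rho$, because $\log\rho=e^\Lambda$. Hence $a\le\omega_k\le\min\{b,nq\}/\sqrt\rho$. Using $nq\ge e^\Lambda$, we get
$$P(X\ne0)\le2c_0/\Lambda,\qquad Q(X\ne0)\le2c_0\Lambda/\sqrt\rho\le1/\Lambda.$$
So $w(0)\in[\frac12,2]\subseteq[a,b]$.

### Proof of Theorem 1(b)

Put
$$L=\Lambda-3\log\Lambda,\qquad\theta=\min\{1,\ q(L-4)\},\qquad\mu=L/\theta.$$
For large $\Lambda$ we have $(1-4/\Lambda)^{-1}\le q\mu\le\Lambda$. Take the ladder with this $\mu$, and let $\delta$ be Bernoulli$(\theta)$, independent of $X$. By (9), it suffices to show that $\mathrm{BH}_q$ selects something with probability at least $1-5/\Lambda$.

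Let $N_k$ count the calibration points with $X=k$ and $\delta=1$. Each such event has probability $L/n$. For large $\Lambda$ the following hold.

- Except with probability $3/\Lambda$, some $N_k$ is zero and all the counts are at most $4\Lambda$. This is Lemma 6. Fix the first $k$ with $N_k=0$.
- Except with probability $1/\Lambda$, $S\ge(1-2/\Lambda)n$. This is Chebyshev's inequality for the calibration weight in cell 0, which has mean at least $(1-1/\Lambda)n$ and variance at most $n$.
- Except with probability $1/\Lambda$, the number $M$ of test units in cell $k$ is at least $(1-1/\Lambda)mQ_k$. Indeed, given the calibration data, $M$ is binomial with mean $mQ_k\ge q\mu r\ge\Lambda^3$.

On these events, the calibration errors ranked above cell $k$ have total weight at most $4\Lambda\omega_k/(r-1)\le\omega_k/\Lambda$. So each of the $M\ge1$ test units in cell $k$ has
$$p_j\le\frac{1+1/\Lambda}{1-2/\Lambda}\cdot\frac{\omega_k}n\le\frac{1-1/\Lambda}{1-4/\Lambda}\cdot\frac{\omega_k}n\le(1-1/\Lambda)\,qQ_k\le\frac{qM}m.$$
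Therefore $\mathrm{BH}_q$ selects at least $M$ units. ∎

### Proof of Theorem 2

We stack infinitely many ladders. Let $\delta\equiv1$, $K_d=\lceil de^d\rceil$ and $r_d=4d+1$. Set $n_0=1$ and choose $n_1<n_2<\cdots$ with
$$m_{n_d}/n_d\ge r_d^{K_d},\qquad dK_d/n_d\le\varepsilon2^{-d-1}/n_{d-1}.$$
For $d\ge1$ and $1\le k\le K_d$, create a cell $(d,k)$ with $P$-mass $d/n_d$, weight $r_d^{k-K_d}\le1$ and trust score $d+1/k$. These cells have total mass at most $\varepsilon/2$. Put the remaining mass in one cell with trust score 1. Its normalizing weight lies in $[1,1+\varepsilon]$.

Take $n=n_d$ and let $d\to\infty$. The following hold with probability tending to one.

- No calibration point lies in a cell $(d',k)$ with $d'>d$, since the expected number of such points is at most $2^{-d}$.
- Some cell $(d,k)$ has no calibration point, and every cell of ladder $d$ has at most $4d$ of them. This is Lemma 6 with $L=d$. Let $\omega$ be the weight of the first empty cell.
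- $S\ge n/2$, by the law of large numbers.
- The number $M$ of test units in that empty cell is at least $md\omega/(2n)$, since its conditional mean is $md\omega/n\ge d$.

The calibration weight above the empty cell is then at most $4d\omega/(r_d-1)=\omega$. So its test units have $p_j\le4\omega/n\le qM/m$ once $qd\ge8$. Thus BH selects something with probability tending to one, and every selection is an error. ∎

## 5. The minimax theorem

### A valid rule

The rule certifies top sets using the calibration data alone, in the spirit of Learn-then-Test [1]. It uses a weighted likelihood ratio and pays only for the number of weight scales.

Choose $0<\beta<\theta<1$, $\eta\in(0,1)$ and a finite nonempty set $\mathcal G\subset(0,\infty)$ of weight caps. Put
$$\ell(1)=\log\frac\beta\theta,\quad \ell(0)=\log\frac{1-\beta}{1-\theta},\quad\gamma=\eta(\theta-\beta),\quad\zeta=1+\log\frac{|\mathcal G|(1+1/\gamma)}\eta.$$
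Call a top set $A$ *certified* if, for some $s\in\mathcal G$,
$$w\le s\text{ on }A\qquad\text{and}\qquad\sum_{i\le n}\frac{w_i}s\mathbf 1\{X_i\in A\}\,\ell(\delta_i)\ge\zeta.\tag{10}$$
The rule selects all test units in the union $\hat A$ of the certified sets.

**Proposition 7.** In every model and for all $n,m$, the following hold.

(i) The rule has $\mathrm{FCR}\le\theta+2\eta$.

(ii) Let $A$ be a top set with $Q(\delta=1\mid A)\le\beta$, and suppose $w\le s$ on $A$ for some $s\in\mathcal G$. Put $\nu=nQ(A)/s$. If $\nu\,\mathrm{kl}(\beta,\theta)>\zeta$, then
$$\mathbb P(A\text{ is not certified})\le\frac{\nu\max\{\ell(0)^2,\ell(1)^2\}}{(\nu\,\mathrm{kl}(\beta,\theta)-\zeta)^2}.$$

*Proof.* (i) Call a top set *bad* if $Q(A,\delta=1)>(\theta+\eta)Q(A)$. Fix $s\in\mathcal G$ and an integer $k\ge0$. Consider the family of bad top sets with $w\le s$ on $A$ and $k\le nQ(A)/s<k+1$, and suppose it is nonempty.

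The family is deterministic and nested. Its union $A^+$ and its intersection $A^-$ are monotone limits of its members. Hence $w\le s$ on $A^+$, and
$$Q(A^+\setminus A^-)\le s/n,\qquad Q(A^+)\ge ks/n,\qquad Q(A^+,\delta=1)\ge(\theta+\eta)Q(A^+).$$
Since $\ell(1)<0<\ell(0)$, for every member of the family the sum in (10) is at most $\sum_{i\le n}f(Z_i)$, where
$$f=\frac ws\Big[\ell(0)\mathbf 1\{X\in A^+,\delta=0\}+\ell(1)\mathbf 1\{X\in A^-,\delta=1\}\Big].$$
By convexity, $e^{gt}-1\le g(e^t-1)$ for $g\in[0,1]$ and real $t$. Therefore
$$\begin{aligned}n\,\mathbb E_P(e^f-1)&\le\frac{n(\theta-\beta)}s\Big[\frac{Q(A^+,\delta=0)}{1-\theta}-\frac{Q(A^-,\delta=1)}\theta\Big]\\&\le1+\frac{n(\theta-\beta)}{s}\cdot\frac{\theta Q(A^+)-Q(A^+,\delta=1)}{\theta(1-\theta)}\ \le\ 1-\gamma k.\end{aligned}$$
So $\mathbb E\exp\sum_if(Z_i)\le e^{1-\gamma k}$. By Markov's inequality and a union bound over $s$ and $k$, some bad set is certified with probability at most
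$$|\mathcal G|\,e^{1-\zeta}\sum_{k\ge0}e^{-\gamma k}\le|\mathcal G|\,e^{1-\zeta}(1+1/\gamma)=\eta.$$

Otherwise $\hat A$ is a nested union of sets that are not bad, so $Q(\hat A,\delta=1)\le(\theta+\eta)Q(\hat A)$. Condition on the calibration data and on which test units fall in $\hat A$. Each selected unit is then an error with probability $Q(\delta=1\mid\hat A)\le\theta+\eta$. This proves (i).

(ii) The sum in (10) has mean at least $\nu\,\mathrm{kl}(\beta,\theta)$. Its variance is at most $\nu\max\{\ell(0)^2,\ell(1)^2\}$, because $w^2\le sw$ on $A$. Apply Chebyshev's inequality. ∎

If $w\equiv1$, take $\mathcal G=\{1\}$ and $\theta+2\eta=q$. Then $\zeta$ is a constant, and recall tends to one whenever $n_{\rm eff}\to\infty$. This is the comparison stated after Theorem 3.

### Proof of Theorem 3: achievability

Write $N=c\Lambda$, and assume $N\ge1$. For a good set $A$, let $s^*=\min\{b,\ nQ(A)/N\}$. Then $w\le s^*$ on $A$, and $s^*\in[s_-,s_+]$, where
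$$s_-=\max\big\{a,\ \min\{b,\ n/(mN)\}\big\},\qquad s_+=\min\{b,\ n/N\}.$$
The ratio $s_+/s_-$ is at most each of $m$, $b/a$ and $\max\{1,bmN/n\}$. So it is at most $N\rho$.

Fix $\theta\in(\theta_c,1)$, and fix $\eta$ small enough that $c\,\mathrm{kl}(\beta,\theta)>1+\eta$. Let
$$\mathcal G=\big\{s_-(1+\eta)^i:\ 0\le i\le\lceil\log(N\rho)/\log(1+\eta)\rceil\big\}.$$
Then $|\mathcal G|=O(e^\Lambda)$, so $\zeta\le\Lambda+O(1)$.

For each good $A$, some $s\in\mathcal G$ lies in $[s^*,(1+\eta)s^*]$. This cap has $\nu\ge c\Lambda/(1+\eta)$. By Proposition 7(ii), $A$ is certified with probability $1-O(1/\Lambda)$, uniformly over models and good sets.

Report the selection with probability $\min\{1,\ q/(\theta+2\eta)\}$, using an independent coin, and otherwise report nothing. By Proposition 7(i) this rule is valid. Hence
$$\liminf\Pi(c)\ge\min\{1,\ q/(\theta+2\eta)\}.$$
Let $\eta\downarrow0$ and then $\theta\downarrow\theta_c$. If $\theta_c<q$, we can take $\theta+2\eta\le q$, and no coin is needed.

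### Proof of Theorem 3: impossibility

We hide one good cell in the ladder. The truncated second-moment argument is of the kind that gives iterated logarithms in adaptive testing [13].

Fix $\theta\in(\beta,\theta_c)$. Choose $\beta'\in(0,\beta)$ and $\varepsilon>0$ with $c\,\mathrm{kl}(\beta',\theta)<1-2\varepsilon$. Take the ladder with $\mu=c\Lambda$, and define $K+1$ models on it.

- In model 0, the error probability is $\theta$ in every cell.
- In model $k\ge1$, it is $\beta'$ in cell $k$ and $\theta$ elsewhere.

Let $\mathbb P_k$ be the law of the observed data in model $k$. The models share $w$, $T$, $C$ and the covariate distributions. The argument therefore applies even to rules that know all of these.

For large $\Lambda$, the top set $A_k=\{1,\dots,k\}$ is good in model $k$, because
$$Q(\delta=1\mid A_k)\le\beta'+1/r\le\beta,\qquad mQ(A_k)\ge q\mu r\to\infty,\qquad n_{\rm eff}(A_k)\ge\mu.$$

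Let $G_k=d\mathbb P_k/d\mathbb P_0$. It depends only on the calibration labels in cell $k$. Under $\mathbb P_k$, $\log G_k$ has mean $c\Lambda\,\mathrm{kl}(\beta',\theta)$ and variance $O(\Lambda)$. With $y=e^{(1-\varepsilon)\Lambda}$, Chebyshev's inequality gives $\mathbb P_k(G_k>y)=O(1/\Lambda)$.

Under $\mathbb P_0$, given the calibration covariates, the $G_k$ are independent with mean one. Put $G_k'=G_k\mathbf 1\{G_k\le y\}$. Each $G_k'$ has conditional variance at most $y$, and $\mathbb E_0(G_k-G'_k)=\mathbb P_k(G_k>y)$. Hence
$$\mathbb E_0\Big|\frac1K\sum_{k=1}^KG_k-1\Big|\le\sqrt{y/K}+O(1/\Lambda)\to0.$$

By (9), every valid rule has $\mathbb P_0(\mathcal S\ne\emptyset)\le q/\theta$. So for some $k\ge1$,
$$\mathbb P_k(\mathcal S\ne\emptyset)\le q/\theta+o(1),$$
where the $o(1)$ does not depend on the rule. Let $M$ be the number of test units in $A_k$. In model $k$,
$$\mathrm{recall}(A_k)\le\frac{\mathbb E_k[M\mathbf 1\{\mathcal S\ne\emptyset\}]}{mQ(A_k)}\le\mathbb P_k(\mathcal S\ne\emptyset)+(mQ(A_k))^{-1/2}\le q/\theta+o(1).$$
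Letting $\theta\uparrow\theta_c$ gives $\limsup\Pi(c)\le\min\{1,q/\theta_c\}$. ∎

## 6. Proof of Proposition 4

The argument uses a linear boundary for an exponential martingale, as in [9]. Let $V=T\delta$, and let $W_D(v)$ be the total weight of the points of $D$ with score at least $v$. Put
$$\Gamma(D)=\sup_v\frac{nQ(V\ge v)}{W_D(v)+\kappa b}.$$
Inequality (5) applies with $p_j^*=(W_{D_n}(V(Z_{n+j}))+\kappa b)/S$. For these p-values,
$$F(t)=\sup\{Q(V\ge v):W_{D_n}(v)+\kappa b\le tS\}\le t(S/n)\Gamma(D_n),$$
where an empty supremum is 0. Adding points cannot increase $\Gamma$. So the change of measure from Section 3 gives $\mathrm{FCR}\le q\,\mathbb E\Gamma(D_{n-1})$.

Let $D'$ consist of $N'$ i.i.d. draws from $P$, where $N'$ is an independent Poisson$(n)$ variable. We have $\mathbb P(N'\le n-1)\ge1/e$ [14]. By monotonicity,
$$\mathbb E(\Gamma(D_{n-1})-1)_+\le e\,\mathbb E(\Gamma(D')-1)_+.$$

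Fix $\lambda>0$. As $v$ decreases, $W_{D'}(v)$ has independent increments, and
$$M(v)=\exp\Big\{-\frac\lambda bW_{D'}(v)+n\int_{V\ge v}\big(1-e^{-\lambda w/b}\big)\,dP\Big\}$$
is a nonnegative martingale with mean one. By concavity,
$$1-e^{-\lambda w/b}\ge\frac wb(1-e^{-\lambda})\ge\frac wb\cdot\frac\lambda{1+\lambda}.$$
So $\Gamma(D')>1+\lambda$ implies $\sup_vM(v)>e^{\lambda\kappa}$. By Ville's inequality this has probability at most $e^{-\lambda\kappa}$. Integrating over $\lambda$ gives $\mathbb E(\Gamma(D')-1)_+\le1/\kappa$, and hence $\mathrm{FCR}\le q(1+e/\kappa)$. ∎

## 7. Scope

These are worst-case results, and $\Lambda$ grows very slowly. By Theorem 1(a), an FDR near one at a small level $q$ requires $m$ to be doubly exponential in $1/q$. This is consistent with the mild inflation seen numerically in [11].

The leading constants in Theorems 1 and 3 are sharp. The lower-order terms, including the constant 15, are not optimized. Throughout, the weights are known, and $C$ and $T$ are fixed or trained on independent data.

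## References

1. A. Angelopoulos, S. Bates, E. Candès, M. Jordan, L. Lei. Learn then test: calibrating predictive algorithms to achieve risk control. arXiv:2110.01052.
2. S. Bates, E. Candès, L. Lei, Y. Romano, M. Sesia. Testing for outliers with conformal p-values. *Ann. Statist.* 51 (2023).
3. Y. Benjamini, Y. Hochberg. Controlling the false discovery rate. *JRSS B* 57 (1995).
4. Y. Benjamini, D. Yekutieli. The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29 (2001).
5. A. Garsia. *Martingale Inequalities*. Benjamin, 1973.
6. U. Gazin, R. Heller, A. Marandon, E. Roquain. Selecting informative conformal prediction sets with false coverage rate control. *JRSS B* 87 (2025).
7. Y. Jin, E. Candès. Selection by prediction with conformal p-values. *JMLR* 24 (2023).
8. Y. Jin, E. Candès. Model-free selective inference under covariate shift via weighted conformal p-values. *Biometrika* 113, asaf066; arXiv:2307.09291.
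9. E. Katsevich, A. Ramdas. Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. *Ann. Statist.* 48 (2020).
10. W. Li, G. Zhao, X. Guo, W. Sun. Conformalized large-scale selective inference with informative and trustworthy prediction sets. arXiv:2605.27012 (2026).
11. R. Lim. Almost controlled: the FDR of Benjamini–Hochberg on weighted conformal p-values. arXiv:2611.21509 (2026).
12. D. Mary, E. Roquain. Semi-supervised multiple testing. *Electron. J. Statist.* 16 (2022).
13. V. Spokoiny. Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24 (1996).
14. H. Teicher. An inequality on Poisson probabilities. *Ann. Math. Statist.* 26 (1955).
15. R. Tibshirani, R. Barber, E. Candès, A. Ramdas. Conformal prediction under covariate shift. *NeurIPS* (2019).
16. Selecting informative conformal prediction sets with an optimized FCR-controlled approach. arXiv:2605.22004 (2026).
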